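\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\re{\mathbb R}
\newcommand\z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\cH{\mathcal H}

\title[H\"older approximation by successive truncations]
{H\"older approximation in Besov and Triebel--Lizorkin spaces by successive truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heikkinen and Tuominen proved that a Haj\l asz--Besov or Haj\l asz--Triebel--Lizorkin function agrees, outside an open set of small content, with a H\"older continuous function that is close to it in norm. We give a short proof that uses no Whitney coverings, maximal functions or Poincar\'e inequalities. It works in every doubling metric measure space, and the approximating function is bounded and globally H\"older continuous.
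\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Lusin's theorem allows one to make a measurable function continuous by changing it on a set of small measure. If the function has some smoothness, one can ask for a better correction, a smaller exceptional set and a small error in norm. For $W^{1,p}(\rn)$, Mal\'y \cite{Ma} obtained a H\"older continuous correction, close in the Sobolev norm, with an exceptional set of small capacity. Related results for Sobolev spaces are in \cite{L} and \cite{BHS}, and Euclidean Besov and Triebel--Lizorkin spaces are treated by Hedberg and Netrusov \cite{HN}.

On metric measure spaces, Haj\l asz \cite{H} proved Lusin type approximation of $M^{1,p}$-functions by Lipschitz functions, and Haj\l asz and Kinnunen \cite{HjKi} proved the counterpart of Mal\'y's theorem for $p>1$. Other Haj\l asz spaces are considered in \cite{KiTu}, \cite{KP} and \cite{BK}. Heikkinen and Tuominen \cite{HT} extended the result to the Haj\l asz--Besov spaces $N^s_{p,q}(X)$ and the Haj\l asz--Triebel--Lizorkin spaces $M^s_{p,q}(X)$ of Koskela, Yang and Zhou \cite{KYZ}.

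\smallskip
The purpose of this paper is to give a simpler proof of their main results, \cite[Theorems 1.1 and 1.2]{HT}. Below, $X$ is any metric space with a doubling measure. As in \cite{HT}, pointwise statements about $u$ refer to its median representative \eqref{representative}. We begin with Besov spaces, where the exceptional set is measured by the Netrusov--Hausdorff content.

\begin{theorem}\label{thm B}
Suppose that $0<\beta\le s<1$ and $0<p,q<\infty$, and set $R=2^6$. Given $u\in N^s_{p,q}(X)$ and $\eps>0$, one can find $v\in N^s_{p,q}(X)$ and an open set $\Omega\subset X$ for which
\begin{enumerate}
\item $u=v$ at every point of $X\setminus\Omega$,
\item $v$ is bounded and $\beta$-H\"older continuous on $X$,
\item $\|u-v\|_{N^s_{p,q}(X)}<\eps$,
\item $\cH^{(s-\beta)p,q/p}_R(\Omega)<\eps$.
\end{enumerate}
\end{theorem}

For Triebel--Lizorkin spaces, the ordinary Hausdorff content takes its place.

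\begin{theorem}\label{thm TL}
Suppose that $0<\beta\le s\le1$, $0<p<\infty$ and $0<q\le\infty$, with $q=\infty$ if $s=1$, and set $R=2^6$. Given $u\in M^s_{p,q}(X)$ and $\eps>0$, one can find $v\in M^s_{p,q}(X)$ and an open set $\Omega\subset X$ for which
\begin{enumerate}
\item $u=v$ at every point of $X\setminus\Omega$,
\item $v$ is bounded and $\beta$-H\"older continuous on $X$,
\item $\|u-v\|_{M^s_{p,q}(X)}<\eps$,
\item $\cH^{(s-\beta)p}_R(\Omega)<\eps$.
\end{enumerate}
\end{theorem}

The case $q=\infty$ is that of the Haj\l asz spaces $M^{s,p}(X)$, $0<s\le1$, $0<p<\infty$.

These statements are somewhat stronger than those of \cite{HT}. There all spheres in $X$ are assumed to be nonempty, and $v$ is shown to be H\"older continuous only on bounded sets. For Besov spaces with $\beta=s$, it is also assumed in \cite{HT} that $q\le p$. That condition ensures that the content in (4) controls the measure, a fact which our proof does not use.

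\smallskip
The proof in \cite{HT}, the only earlier one known to us in this generality, follows the scheme of \cite{HjKi}. The function is redefined on a level set of a fractional sharp maximal function by means of a Whitney covering and a partition of unity. The estimates rest on a Poincar\'e inequality for medians and on the Hardy--Littlewood and Fefferman--Stein maximal theorems. This is done first for functions supported in a ball, and the pieces are then glued together using a Leibniz rule and completeness of the spaces.

None of these steps is needed here. At each scale $2^{-k}$, McShane's formula gives a Lipschitz function $u_k$ that is close to $u$ wherever the gradient of $u$ at that scale is not too large. We follow the sequence $(u_k)$, but allow the $k$th step to have size at most $6\lambda2^{-k\beta}$, where $\lambda$ is large. The limit $v$ is H\"older continuous by construction, and outside a set of small content no step has to be shortened. The norm estimate comes from an observation on nested intervals, Lemma \ref{truncation lemma}, which bounds a gradient of $v$ at a point by $|u|$ and the gradient of $u$ at \emph{the same point}. This is why no maximal function appears. Apart from basic integration theory, we quote only the $5r$-covering theorem and the Lebesgue density theorem.

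Several ingredients are borrowed. The formula for $u_k$ is McShane's \cite{Mc}. Working on sublevel sets of a pointwise gradient is Haj\l asz's method \cite{H}, and our last step for $q=\infty$ is his argument. The regularized gradient of Lemma \ref{gradient lemma} is a variant, without the maximal operator, of the one in \cite[Lemma 4.1]{HT}. The use of different gradients at large and small scales in \eqref{h} is as in \cite{HKT}, and the covering argument for the content is the standard one, used also in \cite{HjKi} and \cite{HT}. What we add is the truncation scheme and its analysis.

\smallskip
Section \ref{preliminaries} recalls the definitions, and Section \ref{lemmas} contains two lemmas. Both theorems are proved at once in Section \ref{proofs}.

\section{Notation and preliminaries}\label{preliminaries}

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel regular outer measure on $X$. We assume that, for some constant $c_D$, all open balls satisfy
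\[
0<\mu(B(x,2r))\le c_D\,\mu(B(x,r))<\infty .
\]
A ball $B=B(x,r)$ comes with a centre and a radius, and $5B=B(x,5r)$. We write $\chi_A$ for the characteristic function of $A$. The letter $C$ stands for constants that depend only on $s,p,q,\beta$ and $c_D$.

We use two classical results, see \cite[Theorems 1.2 and 1.8]{He}. By the \emph{$5r$-covering theorem}, any family of balls with bounded radii has a disjoint subfamily $\mathcal B$ such that the balls $5B$, $B\in\mathcal B$, cover the union of the original family. Here $\mathcal B$ is countable, since balls have positive and finite measure. By the \emph{Lebesgue density theorem}, $\mu(B(x,r)\cap A)/\mu(B(x,r))\to1$ as $r\to0$ for almost every point $x$ of a measurable set $A$.

The \emph{median} of a measurable, almost everywhere finite function $u$ over a ball $B$ is
\[
m_u(B)=\inf\big\{t\in\re:\mu(\{x\in B:u(x)>t\})<\tfrac12\mu(B)\big\}.
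\]
We need only one property of it, which is immediate from the definition: for every compact interval $J$,
\begin{equation}\label{median}
\mu(\{x\in B:u(x)\in J\})>\tfrac12\mu(B)\quad\text{implies}\quad m_u(B)\in J.
\end{equation}
The \emph{median representative} of $u$ is
\begin{equation}\label{representative}
\tilde u(x)=\limsup_{r\to0}m_u(B(x,r)).
\end{equation}
It does not change if $u$ is modified on a null set. By \eqref{median} and the density theorem, applied to the sets $u^{-1}(J)$ where $J$ has rational endpoints, $\tilde u=u$ almost everywhere.

\subsection{Haj\l asz--Besov and Haj\l asz--Triebel--Lizorkin spaces}
For a sequence $(g_k)$ of measurable functions, we write
\[
\|(g_k)\|_{l^q(L^p(X))}=\Big(\sum_k\|g_k\|_{L^p(X)}^q\Big)^{1/q}
\]
and
\[
\|(g_k)\|_{L^p(X;l^q)}=\Big\|\Big(\sum_k|g_k|^q\Big)^{1/q}\Big\|_{L^p(X)},
\]
with suprema over $k$ when $q=\infty$.

\begin{definition}[\cite{KYZ}]
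We call measurable functions $g_k\colon X\to[0,\infty]$, $k\in\z$, a \emph{fractional $s$-gradient} of $u$ if, for some null set $E$,
\[
|u(x)-u(y)|\le d(x,y)^s\big(g_k(x)+g_k(y)\big)
\]
whenever $x,y\notin E$ and $2^{-k-1}\le d(x,y)<2^{-k}$. Consider the quasinorm
\[
\|u\|_{L^p(X)}+\inf\|(g_k)\|_Y,
\]
with the infimum over all fractional $s$-gradients of $u$. The measurable functions for which it is finite form the space $N^s_{p,q}(X)$ if $Y=l^q(L^p(X))$, and the space $M^s_{p,q}(X)$ if $Y=L^p(X;l^q)$.
\end{definition}

\subsection{Netrusov--Hausdorff content}
We use the contents in the same form as \cite{HT}.

\begin{definition}
For $\sigma\ge0$ and $0<\theta,R<\infty$, the \emph{Netrusov--Hausdorff content of codimension $\sigma$} of $A\subset X$ is
\[
\cH^{\sigma,\theta}_R(A)=\inf\Bigg[\sum_{i\in\z}\bigg(\sum_{j:\,2^{-i}\le r_j<2^{-i+1}}\frac{\mu(B(x_j,r_j))}{r_j^\sigma}\bigg)^\theta\Bigg]^{1/\theta}.
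\]
Here the infimum runs over the at most countable coverings of $A$ by balls $B(x_j,r_j)$ with $r_j\le R$. The \emph{Hausdorff content of codimension $\sigma$} is $\cH^\sigma_R=\cH^{\sigma,1}_R$.
\end{definition}

\section{Lemmas}\label{lemmas}

The first lemma replaces a fractional gradient by a sequence that varies slowly with the scale. Each term then controls the oscillation of $u$ at all distances.

\begin{lemma}\label{gradient lemma}
Let $u\colon X\to\re$ be as in Theorem \ref{thm B} or \ref{thm TL}, and let $Y$ be the corresponding mixed norm space. There are measurable functions $b_k\colon X\to[0,\infty]$, $k\ge0$, such that
\begin{equation}\label{b slow}
|u|\le b_0,\qquad b_{k+1}\le b_k\le2b_{k+1},
\end{equation}
and
\begin{equation}\label{b osc}
|u(x)-u(y)|\le\big(1+2^kd(x,y)\big)\max\{b_k(x),b_k(y)\}
\end{equation}
for all $k\ge0$ and $x,y\in X$, and such that the functions $a_k=2^{ks}b_k$ satisfy $\|(a_k)_{k\ge0}\|_Y<\infty$.
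\end{lemma}

\begin{proof}
Take a fractional $s$-gradient $(g_j)$ of $u$ with finite norm, and set each $g_j$ equal to $\infty$ on the exceptional null set. Discard the terms with $j<0$ and replace $g_0$ by $|u|$. The norm $\|(g_j)_{j\ge0}\|_Y$ is still finite. Define
\[
b_k=4\sup_{j\ge0}\,\min\{1,2^{j-k}\}\,2^{-js}g_j.
\]
Then \eqref{b slow} is clear. For $x\ne y$, let $j\ge0$ be the least integer with $2^{-j-1}\le d(x,y)$. Using the gradient inequality if $j\ge1$ and the triangle inequality if $j=0$, we get
\begin{align*}
|u(x)-u(y)|&\le2^{-js}\big(g_j(x)+g_j(y)\big)\\
&\le\tfrac12\max\{1,2^{k-j}\}\max\{b_k(x),b_k(y)\}.
\end{align*}
Since $2^{k-j-1}\le2^kd(x,y)$, this gives \eqref{b osc}.

For the norm, put $\delta=\min\{s,1-s\}$ and note that
\[
a_k\le4\sup_{j\ge0}2^{-\delta|j-k|}g_j.
\]
Thus $\sup_ka_k\le4\sup_jg_j$, which settles the case $q=\infty$. If $q<\infty$, then $\delta>0$. In the Triebel--Lizorkin case, we sum the inequality $a_k^q\le C\sum_j2^{-\delta q|j-k|}g_j^q$ over $k$ to get $\sum_ka_k^q\le C\sum_jg_j^q$. In the Besov case,
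\[
\|a_k\|_{L^p(X)}^p\le C\sum_j2^{-\delta p|j-k|}\|g_j\|_{L^p(X)}^p
\le C\sup_j2^{-\delta p|j-k|/2}\|g_j\|_{L^p(X)}^p .
\]
Hence $\|a_k\|_{L^p(X)}^q\le C\sum_j2^{-\delta q|j-k|/2}\|g_j\|_{L^p(X)}^q$, and we again sum over $k$.
\end{proof}

The second lemma concerns real numbers only. For $\rho>0$, let
\[
T_\rho(z,c)=\min\big\{\max\{z,c-\rho\},\,c+\rho\big\}
\]
be the point of the interval $[c-\rho,c+\rho]$ nearest to $z$. Maximum and minimum are $1$-Lipschitz for the maximum norm of $\re^2$, and so
\begin{equation}\label{T lip}
|T_\rho(z,c)-T_\rho(z',c')|\le\max\{|z-z'|,|c-c'|\}.
\end{equation}
The lemma says that shrinking the interval towards a point $\xi$ does not affect the truncation of numbers close to $\xi$.

\begin{lemma}\label{truncation lemma}
Let $c,\xi\in\re$, $0<\rho'<\rho$ and $c'=T_{\rho-\rho'}(\xi,c)$. Then $[c'-\rho',c'+\rho']\subset[c-\rho,c+\rho]$, and
\[
T_{\rho'}(z,c')=T_\rho(z,c)\quad\text{whenever }|z-\xi|\le\rho'.
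\]
\end{lemma}

\begin{proof}
The inclusion holds because $|c'-c|\le\rho-\rho'$. Let $|z-\xi|\le\rho'$. If $\xi=c'$, then $z$ lies in both intervals, and both truncations equal $z$. If $\xi>c'$, then $c'=c+\rho-\rho'$, so the intervals have the same right endpoint. Since $z\ge\xi-\rho'>c'-\rho'\ge c-\rho$, both truncations equal $\min\{z,c+\rho\}$. The case $\xi<c'$ is symmetric.
\end{proof}

\section{Proof of Theorems \ref{thm B} and \ref{thm TL} -- successive truncations}\label{proofs}

After a change on a null set, which does not affect $\tilde u$, we may assume that $u$ is real valued. Let $Y$, $b_k$ and $a_k$ be as in Lemma \ref{gradient lemma}. For each $\lambda>0$, we construct a function $v$ and an open set $\Omega$ satisfying (1) and (2). We then show that the quantities in (3) and (4) tend to zero as $\lambda\to\infty$.

For $k\ge0$, set
\[
t_k=\lambda2^{-k\beta},\qquad\rho_k=\frac{6t_k}{2^\beta-1},\qquad A_k=\{x\in X:b_k(x)>t_k\}.
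\]
Since $0<\beta\le1$, we have $t_k\le\rho_k\le Ct_k$ and, for $k\ge1$,
\[
t_{k-1}\le2t_k,\qquad\rho_{k-1}-\rho_k=6t_k .
\]

\medskip
\noindent{\bf Construction of $v$.}
There are $2^kt_k$-Lipschitz functions $u_k\colon X\to\re$ such that
\begin{equation}\label{uk}
|u-u_k|\le t_k\quad\text{in }X\setminus A_k.
\end{equation}
Indeed, take $u_0=0$, which works because $|u|\le b_0$, and take $u_k=0$ also if $A_k=X$. Otherwise let
\[
u_k(x)=\inf_{y\in X\setminus A_k}\big(u(y)+2^kt_k\,d(x,y)\big).
\]
By \eqref{b osc}, $u-t_k\le u_k\le u$ in $X\setminus A_k$. An infimum of $2^kt_k$-Lipschitz functions that is finite at one point is finite and $2^kt_k$-Lipschitz on all of $X$.

Now define
\[
w_0=0,\qquad w_k=T_{6t_k}(u_k,w_{k-1})\quad\text{for }k\ge1.
\]
The sequence $2^kt_k$ is nondecreasing, so $w_k$ is $2^kt_k$-Lipschitz by \eqref{T lip} and induction. By Lemma \ref{truncation lemma}, the intervals
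\[
J_k(x)=[w_k(x)-\rho_k,\,w_k(x)+\rho_k],\qquad k\ge0,
\]
are nested, and their lengths tend to zero. We let $v(x)=\lim_{k\to\infty}w_k(x)$ be their common point.

\medskip
\noindent{\bf Proof of (2) -- H\"older continuity.}
Since $v(x)\in J_0(x)$, we have $|v|\le\rho_0\le C\lambda$. In particular, $|v(x)-v(y)|\le C\lambda\,d(x,y)^\beta$ when $d(x,y)\ge1$. If $2^{-k-1}\le d(x,y)<2^{-k}$ with $k\ge0$, then
\[
|v(x)-v(y)|\le2\rho_k+|w_k(x)-w_k(y)|\le2\rho_k+t_k\le C\lambda\,d(x,y)^\beta .
\]

\medskip
\noindent{\bf Proof of (1) -- the set $\Omega$.}
Call a ball $B=B(x,2^{-k})$, $k\ge0$, \emph{bad} if
\[
\mu(B)\le2c_D\,\mu(B\cap A_k),
\]
and let $\Omega$ be the union of all bad balls. This is an open set.

Let $x\notin\Omega$, $k\ge0$ and $2^{-k-1}\le r\le2^{-k}$. The ball $B(x,2^{-k})$ is not bad, and therefore
\[
\mu(B(x,r)\cap A_k)<\frac{\mu(B(x,2^{-k}))}{2c_D}\le\frac{\mu(B(x,r))}2 .
\]
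For $y\in B(x,r)\setminus A_k$, we have $|u(y)-u_k(x)|\le2t_k$ by \eqref{uk} and the Lipschitz bound for $u_k$. Hence \eqref{median} gives
\begin{equation}\label{median uk}
|m_u(B(x,r))-u_k(x)|\le2t_k .
\end{equation}
If $k\ge1$, the radius $r=2^{-k}$ is admissible in \eqref{median uk} for both $k$ and $k-1$, so
\[
|u_k(x)-u_{k-1}(x)|\le2t_k+2t_{k-1}\le6t_k .
\]
By induction, no truncation takes place at $x$, that is, $w_k(x)=u_k(x)$ for all $k$. Thus $u_k(x)\to v(x)$, and \eqref{median uk} shows that $m_u(B(x,r))\to v(x)$ as $r\to0$. In particular, $\tilde u(x)=v(x)$.

\medskip
\noindent{\bf Proof of (4) -- the content of $\Omega$.}
Let $\sigma=(s-\beta)p$. In $A_k$ we have $a_k^p>\lambda^p2^{k\sigma}$. By doubling, a bad ball $B$ of radius $2^{-k}$ therefore satisfies
\begin{equation}\label{bad ball}
\frac{\mu(5B)}{(5\cdot2^{-k})^\sigma}\le C2^{k\sigma}\mu(B\cap A_k)\le C\lambda^{-p}\int_Ba_k^p\,d\mu .
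\end{equation}
Choose disjoint bad balls $B$ such that the balls $5B$ cover $\Omega$. The radii $5\cdot2^{-k}$ are at most $R$, and different values of $k$ give radii in different dyadic intervals. In the Besov case, we sum \eqref{bad ball} over the chosen balls of each radius separately and obtain
\[
\cH^{\sigma,q/p}_R(\Omega)\le C\lambda^{-p}\Big(\sum_{k\ge0}\|a_k\|_{L^p(X)}^q\Big)^{p/q}=C\lambda^{-p}\|(a_k)\|_Y^p .
\]
In the Triebel--Lizorkin case, we sum over all the chosen balls and obtain
\[
\cH^\sigma_R(\Omega)\le C\lambda^{-p}\int_X\sup_{k\ge0}a_k^p\,d\mu\le C\lambda^{-p}\|(a_k)\|_Y^p .
\]
The functions $a_k$ do not depend on $\lambda$, so both bounds tend to zero as $\lambda\to\infty$.

\medskip
\noindent{\bf Proof of (3) -- pointwise estimates.}
We pass from $u$ to $v$ one scale at a time, through the functions
\[
v_{-1}=u,\qquad v_k=T_{\rho_k}(u,w_k)\quad\text{for }k\ge0.
\]
For $k\ge0$, both $v_k(x)$ and $v(x)$ lie in $J_k(x)$, so $|v-v_k|\le2\rho_k$ and $v_k\to v$. The key fact is that
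\begin{equation}\label{key}
v_k=v_{k-1}\quad\text{in }X\setminus A_k,\qquad k\ge0.
\end{equation}
For $k=0$, this holds because $|u|\le t_0\le\rho_0$ outside $A_0$. For $k\ge1$, it is Lemma \ref{truncation lemma} with $c=w_{k-1}(x)$, $\xi=u_k(x)$, $z=u(x)$, $\rho=\rho_{k-1}$ and $\rho'=\rho_k$. Indeed, then $c'=w_k(x)$, and $|z-\xi|\le t_k\le\rho_k$ by \eqref{uk}.

\smallskip
\noindent{\bf Claim 1:} For every $l\ge-1$, we have $|v-v_l|\le C\sup_{k>l}b_k\chi_{A_k}$.

\begin{proof}
If $x$ lies in no $A_k$ with $k>l$, then $v(x)=v_l(x)$ by \eqref{key}. Otherwise let $k>l$ be the first index with $x\in A_k$. Then $v_l(x)=v_{k-1}(x)$ by \eqref{key}, and $t_k<b_k(x)$. If $k\ge1$, we get $|v(x)-v_l(x)|\le2\rho_{k-1}\le Cb_k(x)$. If $k=0$, we get $|v(x)-v_l(x)|\le\rho_0+|u(x)|\le Cb_0(x)$.
\end{proof}

\noindent{\bf Claim 2:} If $l\ge0$ and $d(x,y)<2^{-l}$, then $f=u-v$ satisfies
\[
|f(x)-f(y)|\le C\max\{b_l(x),b_l(y)\}.
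\]

\begin{proof}
Write $b=\max\{b_l(x),b_l(y)\}$. By \eqref{b osc}, $|u(x)-u(y)|\le2b$. By Claim 1 and \eqref{b slow}, $|v-v_l|\le Cb$ at both $x$ and $y$. It remains to show that $|v_l(x)-v_l(y)|\le2b$.

If neither point lies in $A_0\cup\dots\cup A_l$, then $v_l=u$ at both points by \eqref{key}, and we are done. Otherwise let $k\le l$ be the last index for which $A_k$ contains $x$ or $y$. Then $v_l=v_k$ at both points by \eqref{key}, and \eqref{b slow} gives
\[
|w_k(x)-w_k(y)|\le2^{k-l}t_k\le2^{k-l}\max\{b_k(x),b_k(y)\}\le b .
\]
Hence, by \eqref{T lip},
\[
|v_l(x)-v_l(y)|\le\max\big\{|u(x)-u(y)|,\,|w_k(x)-w_k(y)|\big\}\le2b.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Proof of (3) -- approximation in norm.}
Claim 1 with $l=-1$ yields
\begin{equation}\label{Lp}
\|f\|_{L^p(X)}^p\le C\sum_{k\ge0}\int_{\{b_k>\lambda2^{-k\beta}\}}b_k^p\,d\mu\to0\quad\text{as }\lambda\to\infty.
\end{equation}
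Here dominated convergence applies because
\[
\sum_{k\ge0}\|b_k\|_{L^p(X)}^p=\sum_{k\ge0}2^{-ksp}\|a_k\|_{L^p(X)}^p\le C\|(a_k)\|_Y^p<\infty .
\]

Fix an integer $n\ge0$. By the triangle inequality for $k<n$ and by Claim 2 for $k\ge n$, the functions
\begin{equation}\label{h}
h_k=\begin{cases}
2^{(k+1)s}|f|,&\text{if }k<n,\\
Ca_k,&\text{if }k\ge n,
\end{cases}
\end{equation}
form a fractional $s$-gradient of $f$. Summing a geometric series, we find that
\[
\|(h_k)_{k\in\z}\|_Y\le C2^{ns}\|f\|_{L^p(X)}+C\|(a_k)_{k\ge n}\|_Y .
\]
The last term does not depend on $\lambda$. If $q<\infty$, it tends to zero as $n\to\infty$, by dominated convergence. Letting first $\lambda\to\infty$ and then $n\to\infty$, we conclude from \eqref{Lp} that $f\to0$ in $N^s_{p,q}(X)$ or in $M^s_{p,q}(X)$, respectively.

If $q=\infty$, we are in the Triebel--Lizorkin case, and $a=\sup_{k\ge0}a_k$ belongs to $L^p(X)$. A point where $a\le\lambda$ lies in no $A_k$, since there $b_k\le\lambda2^{-ks}\le t_k$. By Claim 1, $f$ vanishes at such points. Thus, whenever $f(x)\ne f(y)$, the larger of $a(x)$ and $a(y)$ exceeds $\lambda$. By Claim 2, we may therefore take $n=0$ in \eqref{h} and replace $a_k$ by $a\chi_{\{a>\lambda\}}$. This gives
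\[
\|f\|_{M^s_{p,\infty}(X)}\le C\|f\|_{L^p(X)}+C\|a\chi_{\{a>\lambda\}}\|_{L^p(X)}\to0\quad\text{as }\lambda\to\infty .
\]

In all cases $v=u-f$ belongs to the same space as $u$, and (1)--(4) hold once $\lambda$ is large enough. This proves Theorems \ref{thm B} and \ref{thm TL}.\qed

\end{document}
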